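\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ham}{\mathcal{H}}
\newcommand{\flow}{\mathcal{F}}
\newcommand{\even}{\mathcal{E}}
\newcommand{\basics}{\mathcal{Q}}
\newcommand{\bp}{\mathbin{\square}}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\Case}[2]{\par\medskip\noindent\emph{Case #1. #2}\ }
\newcommand{\Step}[2]{\par\medskip\noindent\emph{Step #1. #2}\ }
\renewcommand{\theequation}{E\arabic{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{obs}[thm]{Observation}

\begin{document}

\title[Flows that are sums of hamiltonian cycles]
{A short proof of the Morris--Morris--Moulton theorem on flows that are sums of hamiltonian cycles}
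\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected Cayley graph of degree at least~$4$ on an abelian group of even order. D.~Morris, J.~Morris, and D.~P.~Moulton proved that the oriented hamiltonian cycles of~$X$ generate the group of even flows, apart from two families of graphs of degree~$4$, for which they computed the quotient. We give a short proof of their full theorem. Unless $X$ is the square of a cycle, we show that the even flows modulo the hamiltonian cycles form a group of order at most~$2$, generated by a single $4$-cycle. Parity counts then decide whether this group is trivial. The proof does not use the earlier classifications for odd order, for cubic graphs, or for flows modulo~$2$.
\end{abstract}

\maketitle

\section{Introduction}

An oriented cycle in a graph carries a unit flow, and these flows generate all of the integer flows. B.~Alspach asked what the hamiltonian cycles generate on their own. For Cayley graphs on abelian groups the answer is known, and our purpose is to simplify the longest part of its proof.

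\begin{notation}
For a graph~$X$, we write
\begin{itemize}
\item $\flow$ for the group of integer flows on~$X$,
\item $\even$ for the subgroup of \emph{even} flows, whose values on the edges have an even sum, and
\item $\ham$ for the subgroup that the oriented hamiltonian cycles generate.
\end{itemize}
Thus $\even$ has index~$1$ in~$\flow$ if $X$ is bipartite, and index~$2$ if not. It contains~$\ham$ when the number of vertices is even.
\end{notation}

Alspach, Locke, and Witte \cite{ALW} solved the problem modulo~$2$ for Cayley graphs on abelian groups. (See \cite{Heinig} for the same question in dense graphs.) Over the integers, Locke and Witte \cite{LW} settled the cubic graphs and the graphs of odd order. The following theorem covers everything else. We write groups additively, and call $\Cay(G;S)$ the \emph{square of a cycle} if $|S|=4$ and $S=\{\pm s,\pm 2s\}$ for some~$s$.

\begin{thm}[Morris--Morris--Moulton \cite{MMM}]\label{main}
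Let $X$ be a connected Cayley graph on an abelian group of even order~$N$, and assume that $X$ is not cubic.
\begin{enumerate}
\item If $X$ is the square of a cycle, then $\flow/\ham\cong\Z_{N-2}$.
\item If $X$ is any other non-bipartite graph of degree~$4$ with $N\equiv2\pmod4$, then $\flow/\ham\cong\Z_4$.
\item In all remaining cases, $\ham=\even$.
\end{enumerate}
\end{thm}

The proof in \cite{MMM} is the only earlier one that we know. It is an induction on the degree, with separate analyses of degrees $4$, $5$, and~$6$, and it depends on the theorems of \cite{ALW} and~\cite{LW}. Much of its length arises because deleting a generator can leave an exceptional graph.

We avoid that difficulty by never applying the theorem to a subgraph. Instead, we show that all basic $4$-cycles (the commutators of two generators) are congruent modulo~$\ham$, up to sign. A relation found for one convenient pair of generators then holds for every pair. This leads to $|\even/\ham|\le2$, except for squares of cycles. Translations must act trivially on so small a group, and this observation replaces the three-dimensional grid constructions of \cite[\S10]{MMM}. Finally, a count of corners replaces the imbalance invariant and the reduction to monotonic cycles in \cite[\S9]{MMM}. Apart from standard facts about surfaces, the only result we quote without proof is the Chen--Quimpo theorem on hamiltonian paths, which \cite{MMM} also uses. The elementary constructions that we keep from \cite{ALW,MMM} are credited where they appear.

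Section~\ref{PrelimSect} fixes notation and describes some ways to build hamiltonian cycles. Section~\ref{CircSect} treats the case where one generator generates the whole group. Section~\ref{SquareSect} compares the basic $4$-cycles, and Section~\ref{GenSect} shows that they generate $\even/\ham$. Sections~\ref{EqualSect} and~\ref{ExceptSect} deduce the general and the exceptional cases of Theorem~\ref{main}.

\section{Preliminaries}\label{PrelimSect}

If the degree is at most~$2$, then $X$ is $K_2$ or an even cycle, and $\ham=\even=\flow$. This justifies the following.

\begin{assump}
From now on,
\begin{itemize}
\item $G$ is an abelian group of even order~$N$,
\item $S=-S$ is a generating set of~$G$, with $0\notin S$ and $|S|\ge4$ (so $N\ge6$), and
\item $X=\Cay(G;S)$ is the graph on~$G$ in which $v$ is adjacent to $v+s$ for each $s\in S$.
\end{itemize}
\end{assump}

\begin{notation}
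We write $|s|$ for the order of~$s$, and $\bar s$ for~$-s$. The walk that starts at~$v$ and takes the steps $s_1,\dots,s_k$ is $[v](s_1,\dots,s_k)$; we omit $[v]$ if $v=0$. Exponents denote repetition, and $[v]$ also denotes translation by~$v$. The path with $n$ vertices is~$P_n$, and $\bp$ is the cartesian product.

A walk is identified with the sum of its oriented edges, where reversing an edge negates it. Since $X$ is connected, every flow is represented by a closed walk, and the flow is even exactly when the walk has even length.
\end{notation}

\begin{defn}
For an oriented edge $\alpha=[v](s)$ and $t\in S$, let
\[ Q(s,t)=(s,t,\bar s,\bar t)\qquad\text{and}\qquad Q(\alpha,t)=[v]Q(s,t). \]
The flow $Q(\alpha,t)$ is zero if $t=\pm s$. Otherwise, it is a \emph{basic $4$-cycle}. For flows $f$ and~$g$, we write
\begin{itemize}
\item $f\equiv g$ if $f-g\in\ham$, and
\item $f\sim g$ ($f$ is \emph{equivalent} to~$g$) if $f\equiv\pm[v]g$ for some $v\in G$.
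\end{itemize}
Both are equivalence relations, because $\ham$ is invariant under translation.
\end{defn}

Directly from the definition, we have $Q(-\alpha,t)=-Q(\alpha,t)$ and
\begin{equation}\label{signs}
Q(t,s)=-Q(s,t),\qquad Q(\bar s,t)=-[\bar s]Q(s,t).
\end{equation}
Also, for every closed walk~$W$ and every $t\in S$,
\begin{equation}\label{translate}
W-[t]W=\sum_{\alpha\in W}Q(\alpha,t).
\end{equation}

\begin{obs}[layers]\label{layers}
If $K$ is a subgroup and $u\in S$, then a path with vertex set~$K$ extends to a path with vertex set $\langle K,u\rangle$: run through $K$, $K+u,\dots$ in turn, using translates of the path and of its reverse alternately.

Now suppose $u\notin K$, and let $n=|G:K|$. Applying this repeatedly in $G/K$ gives coset representatives $g_0=0$, $g_1=u$, $g_2,\dots,g_{n-1}$ with $g_{j+1}-g_j\in S$. So, for any subgraph~$Y$ with vertex set~$K$, there is a spanning subgraph $Y\bp P_n$ of~$X$ whose \emph{layer}~$j$ is $[g_j]Y$. If $\langle K,u\rangle=G$, we take $g_j=ju$.
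\end{obs}

\begin{defn}
Let $C$ be an oriented cycle.
\begin{itemize}
\item Suppose $C$ contains~$\alpha$, and a cycle~$D$ disjoint from~$C$ contains $-[u]\alpha$, where $u\in S$. Then $C+D-Q(\alpha,u)$ is one cycle through the vertices of both, obtained by \emph{splicing}. If the layers of $C\bp P_n$ are oriented alternately, then any run of consecutive layers can be spliced into one cycle. To do so, choose an edge of~$C$ for each pair of adjacent layers; the only restriction is that successive choices must differ.
\item Suppose $C$ has even length, with edges $\alpha_0,\alpha_1,\dots$ in order. The \emph{comb} is the hamiltonian cycle of $C\bp P_n$ that consists of all edges between layers, the edges $\alpha_0,\alpha_2,\dots$ in the first layer, and the copies of $\alpha_1,\alpha_3,\dots$ in the last layer. It traverses each of these $\alpha_i$ forwards.
\end{itemize}
\end{defn}

The next construction is that of \cite[Lem.~6.1]{MMM}, where it is traced to \cite{ALW,LW,Marusic}. We will not need to keep track of its signs.

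\begin{lem}\label{move}
Suppose a hamiltonian cycle of~$X$ contains
\begin{itemize}
\item a path $[v](s,t,\bar s)$, with middle edge~$\alpha$, and
\item the edge $[u]\alpha$, in either direction, where $u\in S\setminus\{\pm t\}$.
\end{itemize}
Then $Q(s,t)\sim Q(t,u)$.
\end{lem}

\begin{proof}
Replace the path by the edge $[v](t)$, and reinsert the two ends of~$\alpha$ between the ends of $[u]\alpha$. The new hamiltonian cycle differs from the old one by $-[v]Q(s,t)\pm Q(\alpha,u)$.
\end{proof}

\begin{obs}[Grinberg \cite{Grinberg}]\label{plane}
In a plane graph with $N$ vertices, a counterclockwise hamiltonian cycle is the sum of the counterclockwise boundaries of the faces inside it. The lengths $\ell_i$ of these faces satisfy $\sum(\ell_i-2)=N-2$, because drawing a chord does not change this sum. In particular, if the faces are $4$-cycles, there are $N/2-1$ of them.
\end{obs}

\begin{cor}[cf.\ {\cite[\S6]{MMM}}]\label{grid}
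If $s\in S$ and $\langle s\rangle\ne G$, then some sum of $N/2-1$ basic $4$-cycles is in~$\ham$. If, in addition, $\langle s,t\rangle=G$ with $t\in S$, they can all be taken to be translates of $Q(s,t)$.
\end{cor}

\begin{proof}
Observation~\ref{layers}, with $Y=(s^{|s|-1})$, gives a spanning rectangular grid. It has even order and at least two vertices on each side, so it is hamiltonian. Apply Observation~\ref{plane}.
\end{proof}

\section{Circulant graphs}\label{CircSect}

Suppose $s,t\in S$ and $t=ks$, and let $m=|s|$. Each of the following is a cycle with vertex set~$\langle s\rangle$:
\begin{align*}
H_1&=(t,\bar s^{\,k-1},t,s^{m-k-1}) && \text{if $2\le k\le m-2$},\\
H_2&=\bigl((t,s,\bar t,s)^{(k-1)/2},t,s^{m-2k+1}\bigr) && \text{if $k$ is odd and $3\le k\le m/2$},\\
H_3&=\bigl(t,(t,\bar s,\bar t,\bar s)^{(k-1)/2},t^2,s^{m-2k-1}\bigr) && \text{if $k$ is odd and $3\le k<m/2$},\\
H_4&=(t,\bar s^{\,k-3},t,s^{m-2k-2},t^2,s,\bar t^{\,2},s^{k-2}) && \text{if $4\le k\le m/2-1$},\\
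H_5&=(t^{m/2-1},s,\bar t^{\,m/2-1},\bar s) && \text{if $k=2$ and $m$ is even}.
\end{align*}
To check this, write $i$ for the vertex~$is$. The cycles $H_2$ and~$H_3$ zigzag along a ladder with rungs $\{i,i+k\}$, for $i=0,\dots,k-1$ and for $i=k,\dots,1$, respectively. The cycle $H_4$ visits
\[ 0,\quad k,k-1,\dots,3,\quad k+3,\dots,m-k+1,\quad 1,\,k+1,\,k+2,\,2,\quad m-k+2,\dots,m-1. \]
All except $H_4$ are taken from \cite[\S\S7--8]{MMM}.

\begin{lem}\label{circ}
Suppose $s\in S$ generates~$G$, and $t=ks\in S$ with $2\le k\le N/2$. Let $T=(t,\bar s^{\,k})$ and $Q=Q(s,t)$.
\begin{enumerate}
\item\label{circ-gen} Every closed walk with steps in $\{\pm s,\pm t\}$ is congruent to a multiple of~$T$, and $[s]Q\equiv-Q$.
\item\label{circ-odd} If $k$ is odd, then $kQ\equiv0$.
\item\label{circ-mid} If $3\le k<N/2$, then $2Q\equiv0$.
\item\label{circ-two} If $k=2$, then $(N-2)T\equiv0$ and $(N/2-1)Q\equiv0$.
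\end{enumerate}
\end{lem}

\begin{proof}
Let $T_i=[is]T$. From such a closed walk, subtract $\pm T_i$ for each of its edges $\pm[is](t)$. What remains is a multiple of the hamiltonian cycle~$(s^N)$, so the walk is congruent to the sum of these terms~$\pm T_i$. For~$H_1$, this says $T_0+T_1\equiv0$. Translating gives $T_i\equiv(-1)^iT$, so $Q\equiv T_1-T_0\equiv-2T$. This proves~\eqref{circ-gen}. The other assertions follow from
\begin{align*}
H_2&\equiv T_0-T_1+\dots+T_{k-1}\equiv kT,\\
H_3&\equiv T_0+(T_k-T_{k-1}+\dots+T_1)+T_{k+1}\equiv(2-k)T,\\
H_4&\equiv T_0+T_3+T_{1-k}+T_1-T_2-T_{2-k}\equiv-4T\quad\text{(for even $k$)},\\
H_5&\equiv T_0-T_1+\dots-T_{N-3}\equiv(N-2)T.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{circlink}
Suppose $s\in S$ generates~$G$, and $t,u\in S\setminus\{\pm s\}$ satisfy $\langle t,u\rangle=G$. Then $Q(s,t)\sim Q(s,u)$.
\end{lem}

\begin{proof}
By \eqref{signs}, we may assume $t=ks$ and $u=\ell s$, with $2\le k,\ell\le N/2$ and $k\ne\ell$. Since $k$ and~$\ell$ are not both even, we may also assume that $k$ is odd, and that $\ell$ is either even or greater than~$k$. The cycle $H_2$ begins with $(t,s,\bar t)$, whose middle edge is $[ks](s)$. It contains $[is](s)$ whenever $i$ is odd or $2k\le i<N$, and therefore for $i=k+\ell$. So Lemma~\ref{move} applies.
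\end{proof}

\section{Relations among the basic $4$-cycles}\label{SquareSect}

In this section, we show that the basic $4$-cycles all have the same image in $\flow/\ham$, and that this image has order at most~$2$, unless $X$ is the square of a cycle. The main source of relations is the freedom to choose where two cycles are spliced.

\begin{lem}\label{cyl}
Suppose the vertex set of an oriented cycle~$C$ is a subgroup~$K$, and $u\in S\setminus K$.
\begin{enumerate}
\item\label{cyl-edges} $Q(\alpha,u)\equiv Q(\beta,u)$, for any two oriented edges $\alpha$ and~$\beta$ of~$C$.
\item\label{cyl-turn} If $C$ contains a path $[v](s,t,\bar s)$, then $Q(s,t)\sim Q(t,u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a third edge~$\gamma$ of~$C$. In the graph $C\bp P_n$ of Observation~\ref{layers}, splice layers $1,\dots,n-1$ into a cycle~$D$ that contains every edge of $-[u]C$, except perhaps $-[u]\gamma$. Then $C+D-Q(\alpha,u)$ and $C+D-Q(\beta,u)$ are hamiltonian cycles, which proves~\eqref{cyl-edges}.

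For \eqref{cyl-turn}, let $\gamma$ and~$\alpha$ be the first two edges of the path, and let $\beta$ be an edge of~$C$ that is not in the path. Apply Lemma~\ref{move} to $C+D-Q(\beta,u)$.
\end{proof}

\begin{cor}\label{outside}
Suppose $a,b,u\in S$, with $a\ne b$ and $u\notin\langle a,b\rangle$. Then
\[ Q(a,u)\equiv-Q(b,u). \]
If $b\ne\bar a$, then both sides are equivalent to $Q(a,b)$.
\end{cor}

\begin{proof}
By symmetry, assume $m=|a|\ge|b|$. By Lemma~\ref{cyl}, it suffices to find a cycle on $\langle a,b\rangle$ with consecutive steps $\bar a,b$, followed by~$a$ if $b\ne\bar a$. (Translate it so that the first two of these edges are $-(a)$ and~$(b)$.)

If $b=\bar a$, use $(\bar a^{\,m})$. If $b$ is any other element of~$\langle a\rangle$, use~$H_1$, with $s=a$ and $t=b$. If $b\notin\langle a\rangle$, start with $(\bar a^{\,m-1},b,a^{m-1},\bar b)$. Should any cosets of~$\langle a\rangle$ in $\langle a,b\rangle$ remain, then $m\ge|b|\ge3$, and we splice them on at the last $a$-edge.
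\end{proof}

\begin{prop}\label{allequiv}
Any two basic $4$-cycles are equivalent.
\end{prop}

\begin{proof}
By \eqref{signs}, and because we can change one generator at a time, it suffices to prove $Q(s,t)\sim Q(s,u)\sim Q(t,u)$ whenever the sets $\{\pm s\}$, $\{\pm t\}$, $\{\pm u\}$ are distinct.

\Case{1}{Assume two of $s,t,u$ generate a proper subgroup.}
Say $K=\langle s,t\rangle\ne G$. If $u\notin K$, Corollary~\ref{outside} applies directly. Otherwise, choose $w\in S\setminus K$. The corollary gives
\[ Q(s,u)\sim Q(s,w)\sim Q(s,t)\sim Q(t,w)\sim Q(t,u). \]

\Case{2}{Assume any two of $s,t,u$ generate~$G$.}
Since $N>4$, at most one of the three is an involution. So, by symmetry, it is enough to show $Q(s,t)\sim Q(s,u)$ when $|s|\ge3$. By Lemma~\ref{circlink}, we may assume $n=|G:\langle s\rangle|\ge2$.

We have $u\in jt+\langle s\rangle$, where $0<j<n$ and $j$ is prime to~$n$. If $j$ is even, then $n-j$ is odd, so we may assume $j$ is odd, after replacing $u$ by~$\bar u$ if necessary. Let $C=(s^{|s|})$, and splice the cycles $(-1)^i[it]C$, for $1\le i<n$, into a cycle~$D$. Each of them loses at most two edges. Since $[jt]C=[u]C$, it follows that $D$ contains $-[t]\alpha$ and $-[u]\beta$, for some edges $\alpha$ and~$\beta$ of~$C$. Splicing $C$ to~$D$ at either place gives a hamiltonian cycle, so $Q(\alpha,t)\equiv C+D\equiv Q(\beta,u)$.
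\end{proof}

Since $G$ is abelian, it follows that a relation $cQ\equiv0$, $[s]Q\equiv Q$, or $[s]Q\equiv-Q$ holds for every basic $4$-cycle~$Q$ as soon as it holds for one.

\begin{cor}\label{action}
For every basic $4$-cycle~$Q$ and every $s\in S$,
\[ [s]Q\equiv\begin{cases}-Q&\text{if $|s|=2$ or $\langle s\rangle=G$},\\ \phantom{-}Q&\text{otherwise.}\end{cases} \]
Hence, every basic $4$-cycle is congruent to $Q$ or to~$-Q$.
\end{cor}

\begin{proof}
Use \eqref{signs} if $|s|=2$, Lemma~\ref{circ}\eqref{circ-gen} if $\langle s\rangle=G$, and Lemma~\ref{cyl}\eqref{cyl-edges} with $C=(s^{|s|})$ otherwise.
\end{proof}

\begin{prop}\label{order2}
If $X$ is not the square of a cycle, then $2Q\equiv0$ for every basic $4$-cycle~$Q$. Hence, all basic $4$-cycles are congruent.
\end{prop}

\begin{proof}
Suppose first that $S$ has distinct elements $a,b,c,u$, with $u$ in none of $\langle a,b\rangle$, $\langle b,c\rangle$, $\langle a,c\rangle$. Then we are done, because Corollary~\ref{outside} gives
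\[ Q(a,u)\equiv-Q(b,u)\equiv Q(c,u)\equiv-Q(a,u). \]
Any four involutions can be labeled in this way: if three of them have sum~$0$, call these $a,b,c$, and otherwise any labeling works. So we may assume that $S$ does not consist of involutions. Taking $(a,b,c)=(s,\bar s,t)$, we may also assume
\begin{equation}\label{pairs}
\langle s,t\rangle=G,\quad\text{for all $s,t\in S$ with $|s|\ge3$ and $t\ne\pm s$.}
\end{equation}

\Case{1}{Assume some $s\in S$ generates~$G$.}
By Lemma~\ref{circ}\eqref{circ-mid}, we may assume $S\subseteq\{\pm s,\pm2s,(N/2)s\}$. Equality holds, since $|S|\ge4$ and $X$ is not the square of a cycle. By~\eqref{pairs}, the elements $2s$ and $(N/2)s$ generate~$G$, so $N/2$ is odd. Parts \eqref{circ-odd} and~\eqref{circ-two} of Lemma~\ref{circ} now give $(N/2)Q\equiv0\equiv(N/2-1)Q$, so $Q\equiv0$.

\Case{2}{Assume no element of~$S$ generates~$G$.}
Fix $s\in S$ with $|s|\ge3$. Suppose some $t\in S\setminus\{\pm s\}$ is not an involution. By \eqref{pairs} and Corollary~\ref{action}, all $N$ translates of $Q=Q(s,t)$ are congruent. Their sum is zero, so $NQ\equiv0$. Corollary~\ref{grid} gives $(N/2-1)Q\equiv0$, and therefore $2Q\equiv0$.

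Otherwise, $S$ contains two involutions $a$ and~$b$. By~\eqref{pairs}, the subgroup $\langle s\rangle$ has index~$2$ and contains neither of them. Splicing $C=(s^{|s|})$ to $-[a]C=-[b]C$ in two ways gives $Q(s,a)\equiv Q(s,b)$. But $s\notin\langle a,b\rangle$, so Corollary~\ref{outside} gives $Q(s,a)\equiv-Q(s,b)$.
\end{proof}

\section{The basic $4$-cycles generate $\even/\ham$}\label{GenSect}

Let $\basics$ be the subgroup of~$\even$ generated by the basic $4$-cycles. This section proves the following result, which has no exceptional cases.

\begin{prop}\label{generate}
$\even=\ham+\basics$.
\end{prop}

We first record a known theorem, an observation, and a special case. The theorem and the comb are used for similar purposes in \cite[\S3]{ALW} and \cite[\S5]{MMM}.

\begin{thm}[Chen--Quimpo \cite{CQ}]\label{CQthm}
Let $Y$ be a connected Cayley graph of degree at least~$3$ on a finite abelian group. Any two distinct vertices of~$Y$ are the ends of a hamiltonian path, provided that they have opposite colors if $Y$ is bipartite.
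\end{thm}

\begin{obs}\label{reorder}
Modulo~$\basics$, a closed walk is unchanged by translating it (see~\eqref{translate}), by interchanging adjacent steps, or by canceling a step~$s$ against a step~$\bar s$. In particular, the comb in $C\bp P_n$ is equal to~$C$ modulo~$\basics$. Hence $\ham+\basics$ contains every cycle whose vertex set is a subgroup of even order.
\end{obs}

\begin{lem}\label{double}
Suppose every element of even order in~$S$ is an involution, and $t\in S$ has odd order~$m$. Then $(t^{2m})\in\ham+\basics$.
\end{lem}

\begin{proof}
Choose an involution $a\in S$ and some $w\in S\setminus\{a,\pm t\}$. The subgroup $K=\langle t,w\rangle$ does not contain~$a$. If $P$ and~$P'$ are paths with vertex set~$K$ and the same initial and terminal vertices, then $P$ and the reverse of $[a]P'$ join to form a cycle on $\langle K,a\rangle$. So $P-P'\in\ham+\basics$, by Observation~\ref{reorder}.

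If $w\notin\langle t\rangle$, then the paths
\[ (t^{m-1},w,t^{m-1})\qquad\text{and}\qquad(w,\bar t,\bar w,\bar t^{\,m-2},w,t^{m-3}) \]
both cover $\langle t\rangle\cup(w+\langle t\rangle)$ and end at $w-2t$. Extend them in the same way through the other cosets of $\langle t\rangle$ in~$K$. Their difference is $(t^{2m})$ modulo~$\basics$.

If $w\in\langle t\rangle$, form $H_1$ with $t,w$ in place of $s,t$. It has both $t$ and~$\bar t$ as steps, so each of $H_1$ and~$-H_1$ has a translate that shares an oriented edge with~$(t^m)$. Deleting the shared edge leaves two paths as above. Thus $(t^m)-H_1$ and $(t^m)+H_1$ are in $\ham+\basics$, and so is their sum.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{generate}]
Write $S=\{\pm s_1,\dots,\pm s_d\}$, with the sets $\{\pm s_i\}$ distinct. If possible, let $s_1$ have even order at least~$4$. If not, let $s_1$ be an involution, and let $s_2$ have odd order unless $S$ consists of involutions. Let $X_i$ be the Cayley graph of $G_i=\langle s_1,\dots,s_i\rangle$ with generators $\pm s_1,\dots,\pm s_i$. Each $G_i$ has even order, so the hamiltonian cycles of~$X_i$ are in $\ham+\basics$, by Observation~\ref{reorder}. We show by induction that every even closed walk in~$X_i$ is in $\ham+\basics$. This is clear for~$X_1$, which is a cycle or an edge.

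For $i\ge2$, put $u=s_i$, $X'=X_{i-1}$, and $n=|G_i:G_{i-1}|$. Then $X'\bp P_n$ spans~$X_i$, with $0$ in the first layer and $\bar u$ in the last. For a walk~$W$ in~$X_i$, let $\nu(W)$ be the number of steps~$u$ minus the number of steps~$\bar u$. (If $u$ is an involution, each such step carries one of the two labels, which we may choose.) A path in $X'\bp P_n$ from the first layer to the last has $\nu=n-1$.

If $W$ is closed, then $n$ divides $\nu(W)$. If $\nu(W)=0$, then reordering and canceling turn $W$ into a closed walk in~$X'$ whose length has the same parity. In particular, if $X'$ is bipartite and $X_i$ is not, then the length of every closed walk~$W$ has the parity of $\nu(W)/n$. So it suffices to find a closed walk of~$X_i$ that lies in $\ham+\basics$ and has
\begin{itemize}
\item $\nu=2n$, if $X'$ is bipartite and $X_i$ is not, or
\item $\nu=\pm n$, otherwise.
\end{itemize}
Indeed, subtracting a multiple of this walk reduces any even closed walk to one in~$X'$.

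\Case{1}{Assume $X_i$ is bipartite or $X'$ is not.}
A hamiltonian path of $X'\bp P_n$ from $0$ to~$\bar u$, followed by the step~$u$, is a hamiltonian cycle with $\nu=n$. Note that $0$ and~$\bar u$ have opposite colors if $X'$ is bipartite.

If $n\ge2$, traverse the first $n-2$ layers one at a time. This uses an even number of vertices, so in the bipartite case we enter the next layer at a vertex with the color of~$0$. Finish the path by applying Theorem~\ref{CQthm} to the last two layers, which form $X'\bp K_2$. (The conclusion of that theorem also holds for $K_2\bp K_2$.)

If $n=1$, the theorem gives the path unless $X'$ is a cycle. In that event $X_i$ is bipartite, so it is not~$K_4$. Hence $G_i=\langle s_1\rangle$ and $u=\pm ks_1$, with $k$ odd and $3\le k\le|s_1|/2$. Then $H_2$ has $\nu=\pm1$.

\Case{2}{Assume $X'$ is bipartite and $X_i$ is not.}
If $u$ is an involution, use $(u^{2n})$, which is the zero flow. If $s_1$ is an involution and $u$ is not, then our ordering forces $i=2$ and $n=|u|$, and Lemma~\ref{double} applies. So assume $s=s_1$ has even order $m\ge4$.

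Let $C=(s^m)$. By Observation~\ref{layers}, some $C\bp P_r$ spans~$X'$, so $C\bp P_{rn}$ spans $X'\bp P_n$, with $C$ as layer~$0$. We claim that it has an oriented hamiltonian cycle containing both $\alpha=(s)$ and $\beta=[\bar u](s)$. Say $\beta$ is the copy of $[xs](s)$ in layer~$j$. Closed walks with $\nu=n$ are odd, so paths from $0$ to~$\bar u$ in $X'\bp P_n$ are even. Hence $x+j$ is even.
\begin{itemize}
\item If $j$ is even, splice all of the layers, avoiding the copies of $\alpha$ and~$\beta$. This is possible since $m\ge4$.
\item If $j$ is odd, then so is~$x$, and the comb on layers $0,\dots,j$ contains $\alpha$ and~$\beta$. It has $m/2\ge2$ edges in layer~$j$. Splice on any remaining layers at one of these other than~$\beta$.
\end{itemize}
This proves the claim. Deleting $\alpha$ and~$\beta$ leaves a path from $s$ to~$\bar u$ and a path from $\bar u+s$ to~$0$. Reverse the second path, and follow each path by the step~$u$. The result is a hamiltonian cycle of~$X_i$ with $\nu=2(n-1)+2=2n$.
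\end{proof}

\section{The graphs with $\ham=\even$}\label{EqualSect}

Propositions \ref{order2} and~\ref{generate} combine to give the central fact.

\begin{cor}\label{key}
If $X$ is not the square of a cycle, then $\even/\ham$ has order at most~$2$, and each basic $4$-cycle generates it.
\end{cor}

\begin{prop}\label{equal}
Suppose $X$ is not the square of a cycle, and either
\begin{itemize}
\item $N$ is divisible by~$4$, or
\item there are $s,t\in S$, with $t\ne\pm s$, whose orders have the same parity.
\end{itemize}
Then $\ham=\even$.
\end{prop}

\begin{proof}
By Corollary~\ref{key}, we need only find a sum of an odd number of basic $4$-cycles in~$\ham$.

Suppose $4$ divides~$N$. Corollary~\ref{grid} supplies such a sum unless every element of~$S$ generates~$G$. In that event, all elements of~$S$ are odd multiples of one of them, and Lemma~\ref{circ}\eqref{circ-odd} supplies it.

Now suppose $N/2$ is odd. Then $(N/2)s=(N/2)t$, because both are~$0$ or both are the unique involution of~$G$. So $W=(s^{N/2},\bar t^{\,N/2})$ is an even closed walk. Translation induces an automorphism of $\even/\ham$, which is trivial because $|\even/\ham|\le2$. Thus $W-[s]W\in\ham$. By~\eqref{translate}, this is a sum of $N/2$ basic $4$-cycles.
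\end{proof}

\section{The graphs with $\ham\ne\even$}\label{ExceptSect}

\begin{prop}\label{square}
If $X$ is the square of a cycle, then $\flow/\ham\cong\Z_{N-2}$.
\end{prop}

\begin{proof}
By Lemma~\ref{circ}, the triangle~$T$ generates $\flow/\ham$, and $(N-2)T\equiv0$. Draw $X$ in the plane as an antiprism: the cosets of $\langle2s\rangle$ are concentric cycles, and the translates of~$T$ bound the faces between them. The counterclockwise boundaries of the bounded faces are a basis of~$\flow$. Sending each boundary of length~$\ell$ to $\ell-2$ defines a homomorphism $\flow\to\Z_{N-2}$. It vanishes on~$\ham$ by Observation~\ref{plane}, and it sends $T$ to~$\pm1$.
\end{proof}

Any graph not covered by Proposition \ref{equal} or~\ref{square} satisfies
\begin{equation}\label{weird}
N\equiv2\pmod4,\qquad S=\{\pm t,\pm u\},\qquad\text{$|t|$ is odd},\qquad\text{$|u|$ is even}.
\end{equation}
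Such a graph has degree~$4$ and is not bipartite. Conversely, suppose $X$ is a non-bipartite graph of degree~$4$ with $N\equiv2\pmod4$. The elements of odd order form a subgroup~$K$ of index~$2$, and $S$ must meet both $K$ and its complement. Since $|S|$ is even, $S$ does not contain the unique involution. Hence \eqref{weird} holds. So the next result completes the proof of Theorem~\ref{main}.

\begin{prop}\label{four}
If \eqref{weird} holds and $X$ is not the square of a cycle, then $\flow/\ham\cong\Z_4$.
\end{prop}

The weighting below, the embedding in a torus, the $2$-coloring of the cut torus, and the use of primitivity come from \cite[\S\S8--9]{MMM}. The simplification lies in counting corners. (For a related count of turns modulo~$4$ in planar grids, see \cite[Lem.~5]{Jehn}.)

\begin{proof}
Let $K$ be the subgroup of order~$N/2$. The edges that leave~$K$ are exactly the $u$-edges. Give $[v](t)$ weight~$1$ if $v\in K$ and weight~$-1$ if not, and give the $u$-edges weight~$0$. Total weight is a homomorphism $\phi\colon\flow\to\Z_4$, which is onto because the cycle $(t^{|t|})$ has odd weight. Since $|\flow/\ham|\le4$ by Corollary~\ref{key}, it suffices to show $\phi(H)=0$ for every hamiltonian cycle $H=(s_1,\dots,s_N)$.

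In this proof, $\equiv$ denotes congruence of integers modulo~$4$. Let $x$ and~$y$ be the net numbers of steps of~$H$ in the directions $t$ and~$u$, and let $L$ be the number of steps equal to~$\bar t$.

\Step{1}{We have $\phi(H)\equiv2L$.}
The cycle $H$ has $x+2L$ edges of type~$\pm t$. Counting degrees in $K$ and in its complement shows that half of them lie outside~$K$. If every $[v](t)$ had weight~$1$, the total weight would be~$x$. Each of these edges outside~$K$ changes the total by~$\pm2$, so $\phi(H)\equiv x-(x+2L)\equiv2L$.

\medskip
Let $\Lambda=\{(i,j)\in\Z^2\mid it+ju=0\}$. Then $X$ is the unit square grid on the flat torus $\R^2/\Lambda$, which has $N$ faces. Let $c_i\in\{1,2,3\}$ be the number of corners of faces at $v_i=s_1+\dots+s_i$ that lie on the left of~$H$, and put
\[ c=\sum_{i\text{ odd}}c_i,\qquad c'=\sum_{i\text{ even}}c_i. \]

\Step{2}{We have $c\equiv y+2L$.}
Let $\theta_i=0,1,2,3$ according as $s_i=t,u,\bar t,\bar u$. Measuring the angle at~$v_i$ gives $c_i\equiv2+\theta_i-\theta_{i+1}$. Therefore
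\[ c\equiv N+\sum_{i=1}^N\theta_i-2\sum_{i\text{ even}}\theta_i. \]
The even-numbered edges of~$H$ form a perfect matching. Since $|K|$ is odd, an odd number of them are $u$-edges, so the last sum is odd. As $N\equiv2$, we obtain $c\equiv\sum_{i=1}^N\theta_i\equiv y+2L$.

\Step{3}{We have $c\equiv y$.}
A simple closed curve on a torus either bounds a disk, or has a primitive homology class and cuts the torus into an annulus \cite[\S2C]{Rolfsen}. The class of~$H$ is $(x,y)\in\Lambda$.

Suppose $H$ bounds a disk, so $y=0$. We may assume that $H$ was oriented with the disk on its left. The disk has $N/2-1$ faces, by Observation~\ref{plane}. Its graph is bipartite, with $v_i$ colored by the parity of~$i$, and every face has two corners of each color. Hence $c=N-2\equiv0$.

Now suppose cutting along~$H$ gives an annulus. Its graph is again bipartite, since the faces and the boundary cycles have even length. Each $v_i$ has a left copy, with $c_i$ corners, and a right copy, with $4-c_i$ corners. Colors alternate along both boundary cycles, and $X$ itself is not bipartite, so the two copies of each~$v_i$ have opposite colors. Counting the corners of one color gives
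\[ 2N=\sum_{i\text{ odd}}c_i+\sum_{i\text{ even}}(4-c_i)=c+2N-c', \]
so $c=c'$. Next, $H$ lifts to a simple closed curve that goes once around the flat cylinder $\R^2/\Z(x,y)$. The Gauss--Bonnet formula, applied to the annulus between this lift and a distant closed geodesic, shows that its total turning is zero. That is, $\sum_i(2-c_i)=0$. Thus $c+c'=2N$, and so $c=N\equiv2$.

It remains to see that $y\equiv2$. Since $xt+yu=0$ lies in~$K$, the integer $y$ is even. So is~$x$, because $H$ has even length. The element $z=(x/2)t+(y/2)u$ satisfies $2z=0$, and $z\ne0$ because $(x,y)$ is primitive in~$\Lambda$. Therefore $z\notin K$, which means that $y/2$ is odd.

\medskip
Steps 2 and~3 give $2L\equiv0$, so $\phi(H)=0$ by Step~1.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ALW}
B.~Alspach, S.~C.~Locke, and D.~Witte,
The Hamilton spaces of Cayley graphs on abelian groups,
\emph{Discrete Math.} 82 (1990) 113--126.

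\bibitem{CQ}
C.~C.~Chen and N.~F.~Quimpo,
On strongly hamiltonian abelian group graphs,
in: \emph{Combinatorial Mathematics VIII}, Lecture Notes in Math. 884, Springer, Berlin, 1981, pp.~23--34.

\bibitem{Grinberg}
E.~Ja.~Grinberg,
Plane homogeneous graphs of degree three without Hamiltonian circuits (Russian),
\emph{Latvian Math. Yearbook} 4 (1968) 51--58.

\bibitem{Heinig}
P.~C.~Heinig,
On prisms, M\"obius ladders and the cycle space of dense graphs,
arXiv:1112.5101.

\bibitem{Jehn}
R.~Jehn,
Properties of Hamiltonian circuits in rectangular grids,
arXiv:2103.15778.

\bibitem{LW}
S.~C.~Locke and D.~Witte,
Flows in circulant graphs of odd order are sums of Hamilton cycles,
\emph{Discrete Math.} 78 (1989) 105--114.

\bibitem{Marusic}
D.~Maru\v{s}i\v{c},
Hamiltonian circuits in Cayley graphs,
\emph{Discrete Math.} 46 (1983) 49--54.

\bibitem{MMM}
D.~Morris, J.~Morris, and D.~P.~Moulton,
Flows that are sums of hamiltonian cycles in Cayley graphs on abelian groups,
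\emph{Discrete Math.} 299 (2005) 208--268; arXiv:math/0309050.

\bibitem{Rolfsen}
D.~Rolfsen,
\emph{Knots and Links},
Publish or Perish, Berkeley, 1976.

\end{thebibliography}

\end{document}
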